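\documentclass[11pt,a4paper]{article}

\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Critical points and fibres of conformal $\phi$-curves\\
and weakly-conformal $k$-harmonic maps\\ by the maximum principle}
\author{Claude}
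\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iliashenko recently proved that nonconstant conformal $\phi$-curves and
weakly-conformal $k$-harmonic maps between Riemannian manifolds, with $k\ge3$,
have discrete critical sets and discrete fibres, and are immersions if they are
smooth. We give a shorter and more elementary proof. One curvature inequality is
used twice: first to compare the dilation on concentric spheres, and then, with
Hopf's maximum principle, to show that every blow-up has dilation $|x|^\nu$.
All three statements follow from this. We also give short proofs of the
accompanying theorems on unique continuation and injective points.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Conformal $\phi$-curves play the role of holomorphic curves in calibrated
geometry. They go back to Smith~\cite{Smith} and Pankka~\cite{Pankka}, and their
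basic analysis is due to Cheng--Karigiannis--Madnick~\cite{CKM}. In dimension
$k\ge3$ their equation degenerates where the differential vanishes, so the
usual proof that a holomorphic curve has isolated critical points is not
available. Isolation was established only recently, by Ikonen~\cite{Ikonen} for
constant-coefficient calibrations on Euclidean space and by
Iliashenko~\cite{Il} in general. Our purpose is to give a simple proof of the
general result.

Throughout, $(L^k,g)$ and $(M^n,h)$ are smooth Riemannian manifolds without
boundary, $L$ is connected, and $3\le k\le n$. A $C^1$ map $u:L\to M$ is
\emph{weakly-conformal} if $u^*h=\lambda^2g$, where $\lambda\coloneqq|du|/\sqrt k$ is its
\emph{dilation}. We treat two classes of weakly-conformal $C^1$ maps.
\begin{enumerate}[label=(\roman*)]
\item \emph{Conformal $\phi$-curves}. Here $L$ is oriented, $\phi$ is a smooth
$k$-form on $M$ of comass at most one, not necessarily closed, and
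$u^*\phi=\lambda^k\vol_g$.
\item \emph{Weakly-conformal $k$-harmonic maps}. Here
$\int_L|du|^{k-2}\langle du,\nabla X\rangle\,d\vol_g=0$ for all compactly
supported $C^1$ sections $X$ of $u^*TM$.
\end{enumerate}
The five theorems below are those of~\cite{Il}, with the same hypotheses and
the same letters. The first three concern the \emph{critical set}
$Z_u\coloneqq\{p\in L:du_p=0\}$ and unique continuation.

\begin{mainthm}[Discreteness of the critical set]\label{thm:A}
If $u$ is nonconstant and of class (i) or (ii), then $Z_u$ is discrete and meets
each compact set in finitely many points.
\end{mainthm}

\begin{mainthm}[Absence of critical points for smooth maps]\label{thm:B}
Every nonconstant $C^\infty$ map of class (i) or (ii) is an immersion.
\end{mainthm}

\begin{mainthm}[Two-map unique continuation]\label{thm:C}
Two maps $L\to M$ of the same class, with the same $\phi$ in class (i), are equal
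as soon as they coincide on a nonempty open set.
\end{mainthm}

The other two concern the fibres and the set $\Inj(u)$ of those $p\notin Z_u$
for which $u^{-1}(u(p))=\{p\}$.

\begin{mainthm}[Discreteness of fibres]\label{thm:D}
If $u$ is nonconstant and of class (i) or (ii), then each fibre $u^{-1}(y)$ is
closed and discrete, and so meets each compact set in finitely many points.
\end{mainthm}

\begin{mainthm}[Density of injective points]\label{thm:E}
Let $L$ be compact and let $u$ be of class (i) or (ii), with
$\Inj(u)\ne\varnothing$. Then $\Inj(u)$ is open and dense. For each
$p\in\Inj(u)$ there are open sets $U\ni p$ and $V\ni u(p)$ such that $u$ embeds
$U$ smoothly and $u^{-1}(V)\subset U$.
\end{mainthm}

The proof of Theorem~\ref{thm:A} in~\cite{Il} rests on nonlinear potential
theory, following Ma--Qing~\cite{MQ}. After a conformal change of $g$, the
function $-\log\lambda$ is shown to be $k$-superharmonic, and the Wolff
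potential estimate of Kilpel\"ainen--Mal\'y~\cite{KM} produces an atom of its
Riesz measure at each critical point. Theorems~\ref{thm:B} and~\ref{thm:D}
receive separate proofs there, from a three-spheres inequality with the
flatness theorem of~\cite{Branch}, and from a monotonicity formula for area.
In the Euclidean case, Ikonen~\cite{Ikonen} proves second-order Sobolev
regularity of $|du|^k$ across $Z_u$, derives a conservation law and a monotone
frequency function, and concludes that blow-ups are homogeneous.

Our observation is that the maximum principle alone forces blow-ups to be
homogeneous, on any background. The Gauss equation bounds the Ricci curvature of
$\lambda^2g$ from above. In the radial direction from a critical point, this is
an elliptic inequality for $\log\lambda$. Comparison with radial functions shows
that the maximum $m(r)$ of $\lambda$ on the sphere of radius $r$ satisfies
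$m(sr)/m(r)\to s^\nu$ as $r\to0$, for some $\nu\ge0$. A blow-up normalized by
$m(r)$ therefore has dilation at most $|x|^\nu$, with equality somewhere on the
unit sphere. By Hopf's maximum principle, equality holds everywhere. This gives
Theorem~\ref{thm:A}, and Theorems~\ref{thm:B} and~\ref{thm:D} then take a few
lines each. Compactness comes from Uhlenbeck's gradient estimate, which also
underlies the regularity theory used in both earlier proofs. For
Theorem~\ref{thm:C} we note that $(u,Du)$ solves a diagonal semilinear system,
so that neither graphs nor rigidity of conformal transformations are needed.

Several ingredients are borrowed. The Ricci bound is the starting point
of~\cite{Il}, and our Lemma~\ref{lem:three} is a variant of
\cite[Lemma~5.1]{Il}, which serves there only for Theorem~\ref{thm:B}. The
comparison in it is in the spirit of Ahlfors~\cite{Ahlfors}. Deducing
discreteness from homogeneous blow-ups is Ikonen's idea, and
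Proposition~\ref{prop:blowup} is a Riemannian counterpart of
\cite[Theorem~1.10]{Ikonen}. Rescaling combined with the strong maximum principle
was used for isolated singularities of $p$-harmonic functions by
Kichenassamy--V\'eron~\cite{KV}. Spherical harmonics are applied to the leading
Taylor term in~\cite{Branch}. Our proof of Theorem~\ref{thm:E} is a shortened
form of the one in~\cite{Il}. No result of~\cite{Il,Branch,Ikonen} is assumed.

\subsection*{Organization}
Section~\ref{sec:notation} states the classical results that we quote, and
Section~\ref{sec:prelim} derives the equation, the regularity and the curvature
inequality. The main argument is in Section~\ref{sec:critical}, which proves
Theorem~\ref{thm:A}. Sections~\ref{sec:smooth}--\ref{sec:injective} prove
Theorems~\ref{thm:B}--\ref{thm:E} in order.

\section{Notation and background results}\label{sec:notation}

\subsection{Preliminaries}
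We write $\cR_u\coloneqq L\setminus Z_u=\{\lambda>0\}$, $B_r\coloneqq B(0,r)\subset\R^k$, and
$\delta$ for the Euclidean metric. For convenience we embed $M$ isometrically
in some $\R^N$, $N>k$, by Nash's theorem~\cite{Nash}, and regard $u$ as
$\R^N$-valued. Let $A$ be the second fundamental form of $M$, and let $\eta^\top$
be the part of $\eta\in\R^N$ tangent to $M$. For an oriented $k$-plane
$E\subset T_yM$ with positive orthonormal basis $E_1,\dots,E_k$, define
$\cH(y,E)\in\R^N$ by
\[
 \langle\cH(y,E),\eta\rangle\coloneqq
 \sum_i\langle A_y(E_i,E_i),\eta\rangle-d\phi_y(\eta^\top,E_1,\dots,E_k).
\]
In class (ii) the last term is omitted and the orientation plays no role. The
function $\cH$ is smooth. Near any given $(y,E)$ we extend it smoothly to
arbitrary points and oriented $k$-planes of $\R^N$.

\subsection{Weak conformality and curvature}
Where $u$ is a smooth conformal immersion, put $f\coloneqq\log\lambda$ and
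$\gamma\coloneqq\lambda^2g$. Let $\II$ be the second fundamental form of $u$ \emph{in
$\R^N$}, and let $H\coloneqq\operatorname{tr}_\gamma\II=\Delta_\gamma u$ be the
unaveraged mean curvature vector. Unmarked norms and derivatives on $L$ refer to
$g$. The conformal change formulas~\cite[Theorem~1.159]{Besse} and the Gauss
equation read
\begin{align}
 \lambda^kH&=\Div(\lambda^{k-2}du)
   =\lambda^{k-2}\bigl(\Delta u+(k-2)\,du(\nabla f)\bigr),\label{eq:H}\\
 \Ric_g-\Ric_\gamma&=(k-2)\nabla^2f+(\Delta f)g
   +(k-2)\bigl(|df|^2g-df\otimes df\bigr),\label{eq:ricci}\\
 \Ric_\gamma(e,e)&=\langle H,\II(e,e)\rangle-|\II(e,\cdot)|_\gamma^2.
   \label{eq:gauss}
\end{align}

\subsection{Elliptic equations}
Besides Campanato's criterion and linear Schauder theory
\cite[Chapter~5]{GM}, we quote three results. The last is needed only for
Theorems~\ref{thm:C} and~\ref{thm:E}.

\begin{theorem}[Hopf, {\cite[Theorem~3.5]{GT}}]\label{thm:hopf}
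Let $\psi\in C^2$ satisfy $a^{ij}\partial_i\partial_j\psi+b^i\partial_i\psi\ge0$
on a connected open set, with continuous coefficients and $(a^{ij})$ positive
definite. If $\psi$ attains its supremum, it is constant.
\end{theorem}

\begin{theorem}[Uhlenbeck~\cite{Uhlenbeck}; for this form see
{\cite[Section~2.1]{Martino}}]\label{thm:uhlenbeck}
There are $\beta,\sigma\in(0,1)$ and $C$, depending only on $k$ and $N$, with the
following property. If $g_0$ is a constant metric with
$\frac12\delta\le g_0\le2\delta$ and $w\in W^{1,k}(B_R;\R^N)$ solves
$\Div_{g_0}(|dw|_{g_0}^{k-2}dw)=0$ weakly, then $w\in C^1$ and
\[
 \osc_{B_\rho}Dw\le C\Bigl(\frac\rho R\Bigr)^\beta
 \Bigl(\fint_{B_R}|Dw|^k\Bigr)^{1/k}\qquad(0<\rho\le\sigma R).
\]
\end{theorem}

\begin{theorem}[Aronszajn, {\cite[Remark~3]{Aronszajn}}]\label{thm:aronszajn}
Let $W$ be a smooth vector-valued function near $0\in\R^k$ with
$|a^{ij}\partial_i\partial_jW|\le C(|W|+|DW|)$, where the scalar coefficients
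$(a^{ij})$ are smooth and positive definite. If $W$ vanishes to infinite order
at $0$, it vanishes near $0$.
\end{theorem}

We apply it to the difference of two smooth solutions of a system
\begin{equation}\label{eq:diagonal}
 a^{ij}(x,DU)\,\partial_i\partial_jU=b(x,U,DU),
\end{equation}
with $a^{ij}$ scalar, smooth and positive definite, and $b$ smooth. Subtracting
the equations shows that two solutions with the same Taylor series at a point
agree near that point.

\section{Regularity and curvature estimates}\label{sec:prelim}

The first two lemmas are standard; compare~\cite{CKM,Martino}. We include
proofs because we need an estimate that is uniform under rescaling, and because
$\phi$ need not be closed.

\begin{lemma}\label{lem:holder}
Let $g$ be a smooth metric on $B_2$ with $\frac12\delta\le g\le2\delta$ and
$|Dg|\le1$. Let $v\in C^1(B_2;\R^N)$ solve $\Div_g(|dv|_g^{k-2}dv)=F$ weakly,
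with $|Dv|+|F|\le\Lambda$. Then $\|Dv\|_{C^{0,\alpha}(B_1)}\le C$, where
$\alpha>0$ and $C$ depend only on $k,N,\Lambda$.
\end{lemma}

\begin{proof}
Write the equation as $\Div a(x,Dv)=\sqrt{\det g}\,F$ in coordinates. Take
$B=B(y,R)$ with $|y|<\frac32$ and $R<\frac12$, and let $w$ minimize
$\int_B|Dw|_{g(y)}^k\,dx$ in $v+W_0^{1,k}(B)$. Then $\Div a(y,Dw)=0$ and
$\fint_B|Dw|^k\le C$. Test both equations with $v-w$. By monotonicity of
$a(y,\cdot)$, the bound $|a(x,Dv)-a(y,Dv)|\le CR$ and Poincar\'e's inequality,
\[
 c\int_B|Dv-Dw|^k\le\int_B\langle a(y,Dv)-a(y,Dw),Dv-Dw\rangle
 \le CR\int_B|Dv-Dw|.
\]
Hence $\fint_B|Dv-Dw|\le CR^{1/(k-1)}$. For small $R$ and $\rho=R^{1+1/k^2}$,
Theorem~\ref{thm:uhlenbeck} now gives
\[
 \fint_{B(y,\rho)}|Dv-Dw(y)|\le CR^{\frac1{k-1}-\frac1k}+CR^{\beta/k^2}
 \le C\rho^\alpha.
\]
Campanato's criterion completes the proof.
\end{proof}

\begin{lemma}\label{lem:equation}
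A map $u$ of class (i) or (ii) is a weak solution on $L$ of
\begin{equation}\label{eq:system}
 \Div(\lambda^{k-2}du)=\lambda^k\,\cH\bigl(u,du(TL)\bigr),
\end{equation}
where the right side is zero on $Z_u$. On $\cR_u$ the map is smooth and
$H=\cH(u,du(TL))$. In particular $H$ is bounded on $K\cap\cR_u$ for each compact
$K\subset L$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(L;\R^N)$, let $X\coloneqq\eta^\top$ along $u$, and let $(e_i)$ be
$g$-orthonormal. Then
\begin{equation}\label{eq:split}
 \langle du,d\eta\rangle=\langle du,\nabla X\rangle
 -\sum_i\langle A(du(e_i),du(e_i)),\eta\rangle,
\end{equation}
which gives \eqref{eq:system} in class (ii). In class (i), let $u_t$ be the
nearest-point projection of $u+t\eta$ to $M$. The comass bound and the
arithmetic--geometric mean inequality give
$(|du_t|/\sqrt k)^k\vol_g-u_t^*\phi\ge0$, with equality at $t=0$.
Differentiating the integral at $t=0$ and using Stokes' theorem, we obtain
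\[
 \int_L\lambda^{k-2}\langle du,\nabla X\rangle\vol_g
 =\int_Ld\phi\bigl(X,du(e_1),\dots,du(e_k)\bigr)\vol_g
\]
for positively oriented $(e_i)$. With \eqref{eq:split}, this is
\eqref{eq:system}.

The right side of \eqref{eq:system} is locally bounded, so $du$ is locally
H\"older continuous by Lemma~\ref{lem:holder}. Near a point of $\cR_u$ the system
is uniformly elliptic with smooth structure functions, so difference quotients
and Schauder estimates give smoothness. The formula for $H$ follows
from~\eqref{eq:H}.
\end{proof}

Next comes the inequality on which the proof rests. Let $r$ be the distance from
a point $p\in L$, and put $e\coloneqq\nabla r$ on a punctured normal ball about $p$.
Define
\[
 \cL\psi\coloneqq\Delta\psi+(k-2)\nabla^2\psi(e,e)
 +(k-2)\bigl(|d\psi|^2-d\psi(e)^2\bigr).
\]

\begin{lemma}\label{lem:radial}
Let $\varphi=\varphi(r)$ be smooth for $r>0$, and put
$\psi\coloneqq\log\lambda-\varphi(r)$. At points of $\cR_u$ in the punctured ball,
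\begin{equation}\label{eq:key}
 \cL\psi+(k-1)\varphi''+\varphi'\Delta r\ \ge\
 \Ric_g(e,e)-\langle H,\II(e,e)\rangle+\lambda^{-2}|\II(e,e)|^2.
\end{equation}
Near $p$, the right side is bounded below by a constant.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:ricci} on $(e,e)$ with $f=\varphi(r)+\psi$. Since $|e|=1$ and
$\nabla^2r(e,e)=0$, the result is the left side of \eqref{eq:key}. Now use
\eqref{eq:gauss} and $|\II(e,\cdot)|_\gamma^2\ge\lambda^{-2}|\II(e,e)|^2$. The
right side of \eqref{eq:key} is at least $\Ric_g(e,e)-\frac14\lambda^2|H|^2$,
and $H$ is bounded by Lemma~\ref{lem:equation}.
\end{proof}

\section{Discreteness of the critical set}\label{sec:critical}

Fix a critical point $p\in Z_u\cap\overline{\cR_u}$. We use normal coordinates
$x$ centred at $p$, translate so that $u(p)=0$, and set
\[
 m(r)\coloneqq\max_{|x|=r}\lambda(x).
\]

\begin{lemma}\label{lem:three}
For small $r$ we have $0<\max_{\overline B_r}\lambda\le e^rm(r)$. Moreover, there
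is $\nu\in[0,\infty)$ such that
\begin{equation}\label{eq:ratio}
 \lim_{r\to0}\frac{m(sr)}{m(r)}=s^\nu\qquad\text{for every }s>0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $C_0>0$ and $r_0\in(0,1)$ such that, for $0<r<r_0$, the right side of
\eqref{eq:key} is at least $-C_0$ and $|\Delta r-\frac{k-1}r|\le C_0r$. Shrink
$r_0$ so that $3C_0r_0\le k-1$. For $a\ge0$ put
\[
 t(r)\coloneqq\log r-r,\qquad \varphi_a(r)\coloneqq a\,t(r)-r.
\]
Then $\varphi_a''+\varphi_a'/r=-(a+1)/r$ and $r|\varphi_a'|\le2(a+1)$, so
\[
 (k-1)\varphi_a''+\varphi_a'\Delta r\le(a+1)\Bigl(2C_0-\frac{k-1}r\Bigr)<-C_0.
\]
By \eqref{eq:key}, $\psi=\log\lambda-\varphi_a$ satisfies $\cL\psi>0$, which is
impossible at a local maximum. Thus the continuous function
$\lambda e^{-\varphi_a}$ has no positive local maximum in $B_{r_0}\setminus\{0\}$.

Take $a=0$. Since $\lambda(p)=0$ and $p\in\overline{\cR_u}$, we get
$e^rm(r)=\max_{\overline B_r}\lambda e^{|x|}>0$. This proves the first claim, and
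shows that
\[
 G(t(r))\coloneqq\log\bigl(e^rm(r)\bigr)
\]
defines a nondecreasing function $G$ on $(-\infty,t(r_0))$. Given $t_1<t_2$ in
this interval, let $a\ge0$ be the slope of the chord of $G$ over $[t_1,t_2]$. The
maximum of $\lambda e^{-\varphi_a}$ on the sphere of radius $r$ is
$\exp(G(t)-at)$ with $t=t(r)$. It takes the same value at $t_1$ and $t_2$, so it
cannot be larger in between. Hence $G$ is convex.

The slopes of a convex nondecreasing function tend to a limit
$\nu\in[0,\infty)$ at $-\infty$. As $t(sr)-t(r)\to\log s$, it follows that
$G(t(sr))-G(t(r))\to\nu\log s$. This is \eqref{eq:ratio}.
\end{proof}

We now rescale, setting
\[
 u_r(x)\coloneqq\frac{u(rx)}{r\,m(r)}.
\]

\begin{proposition}\label{prop:blowup}
Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges in
$C^1_{\mathrm{loc}}(\R^k;\R^N)$ to a map $v$ such that, for all $x\ne0$,
\begin{equation}\label{eq:cone}
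 v^*\delta=|x|^{2\nu}\delta,\qquad |v(x)|=\frac{|x|^{1+\nu}}{1+\nu}.
\end{equation}
\end{proposition}

\begin{proof}
The metrics $g_r(x)\coloneqq(g_{ij}(rx))$ tend to $\delta$ smoothly on compact sets. The
map $u_r$ is weakly-conformal for $g_r$, with dilation
$\lambda_r(x)=\lambda(rx)/m(r)$. Lemmas~\ref{lem:equation} and~\ref{lem:three}
give, on $\overline B_s$,
\[
 \bigl|\Div_{g_r}(\lambda_r^{k-2}du_r)\bigr|\le Cr\,m(r)\lambda_r^k,\qquad
 \lambda_r\le e^{sr}\frac{m(sr)}{m(r)}\longrightarrow s^\nu.
\]
By Lemma~\ref{lem:holder} and the Arzel\`a--Ascoli theorem, a subsequence
converges in $C^1_{\mathrm{loc}}$. The limit $v:\R^k\to\R^N$ is of class (ii),
$v(0)=0$, and its dilation $\mu$ satisfies
\[
 \mu(x)\le|x|^\nu\quad(x\ne0),\qquad \max_{|x|=1}\mu(x)=1.
\]

By Lemma~\ref{lem:equation}, $v$ is smooth with $H=0$ where $\mu>0$. Apply
Lemma~\ref{lem:radial} to $v$ with $\varphi=\nu\log r$. In Euclidean space
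$(k-1)\varphi''+\varphi'\Delta r=0$. So on $\{x\ne0:\mu(x)>0\}$ the function
$\psi\coloneqq\log\mu-\nu\log|x|\le0$ satisfies
\begin{equation}\label{eq:limit}
 \cL\psi\ge\mu^{-2}|\II(e,e)|^2\ge0.
\end{equation}
The gradient term of $\cL\psi$ equals $\langle b,\nabla\psi\rangle$ for the smooth
field $b=(k-2)(\nabla\psi-d\psi(e)e)$. By Theorem~\ref{thm:hopf}, the set
$\{x\ne0:\mu(x)=|x|^\nu\}$ is therefore open. It is also nonempty and closed in
the connected set $\R^k\setminus\{0\}$. Hence $\mu=|x|^\nu$ there, which is the
first identity in \eqref{eq:cone}.

Now $\psi\equiv0$, so \eqref{eq:limit} gives $\II(e,e)=0$. With
$\rho\coloneqq|x|^{1+\nu}/(1+\nu)$, the induced metric is the cone metric
$d\rho^2+(1+\nu)^2\rho^2g_{S^{k-1}}$, in which rays from the origin are geodesics
with arclength $\rho$. Since $\II(e,e)=0$, their images under $v$ are straight
lines. Thus $|v|=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
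Let $p\in Z_u\cap\overline{\cR_u}$, and suppose that critical points $x_j\ne p$
converge to $p$. Put $r_j\coloneqq|x_j|$. Along a subsequence, $u_{r_j}\to v$ as in
Proposition~\ref{prop:blowup} and $x_j/r_j\to\omega$ with $|\omega|=1$. Then
$Dv(\omega)=\lim Du_{r_j}(x_j/r_j)=0$, contrary to \eqref{eq:cone}.

So $p$ has a punctured neighbourhood in $\cR_u$. It follows that
$\overline{\cR_u}$ is open. It is nonempty because $u$ is nonconstant, and so it
equals $L$. Hence every critical point is isolated. Being closed and discrete,
$Z_u$ meets each compact set in a finite set.
\end{proof}

In particular, for nonconstant $u$, Lemma~\ref{lem:three} and
Proposition~\ref{prop:blowup} hold at every critical point.

\section{Absence of critical points for smooth maps}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose $p$ is a critical point. By \eqref{eq:ratio},
$m(r/2)\ge2^{-\nu-1}m(r)>0$ for small $r$, so $du$ does not vanish to infinite
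order at $p$. Let $P$ be the first nonzero homogeneous term in the Taylor series
of $u-u(p)$, and let $d\ge2$ be its degree. Then $u_r$ converges to a positive
multiple $v$ of $P$, and \eqref{eq:cone} holds with $1+\nu=d$. On the unit
sphere this gives $|v|^2=d^{-2}$, and the tangential derivative of $v$ has
squared norm $k-1$.

There the components of $v$ are sums of spherical harmonics of degree at most
$d$, whose eigenvalues are at most $d(d+k-2)$. Integrating over the sphere, we
find
\[
 k-1\le\frac{d(d+k-2)}{d^2},\qquad\text{that is,}\qquad (k-2)(d-1)\le0.
\]
This is false for $k\ge3$ and $d\ge2$. So $Z_u=\varnothing$, and $u$ is an
immersion.
\end{proof}

\section{Two-map unique continuation}\label{sec:continuation}

\begin{lemma}\label{lem:jet}
In coordinates near a point of $\cR_u$, the function $U=(u,Du)$ solves a system
$g^{ij}\partial_i\partial_jU=b(x,U,DU)$. Here $b$ is smooth near the given
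values and is determined by $g$ and $\cH$.
\end{lemma}

\begin{proof}
Say that a quantity has \emph{order two} if it is given by a smooth function of
$(x,u,Du,D^2u)$ determined by $g$ and $\cH$. Clearly $Df$ and $\II$ have order
two, and by \eqref{eq:gauss} so does $\Ric_\gamma$. By \eqref{eq:ricci}, so does
$(k-2)\nabla^2f+(\Delta f)g$. Taking the trace shows that $\Delta f$ has order
two, and since $k\ne2$, the same follows for $D^2f$. Now differentiate the
equation
\[
 \Delta u+(k-2)\,du(\nabla f)=\lambda^2\,\cH\bigl(u,du(TL)\bigr)
\]
with respect to $x^l$. Every resulting term other than
$g^{ij}\partial_i\partial_j\partial_lu$ has order two, so this term does too.
Finally, $g^{ij}\partial_i\partial_ju$ has order two trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Call the maps $u_1$ and $u_2$. If one is constant, the other has an open set of
critical points and is the same constant by Theorem~\ref{thm:A}. Otherwise
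$Z_{u_1}\cup Z_{u_2}$ is closed and discrete, so its complement $R$ is connected
and dense. The set of points of $R$ near which $u_1=u_2$ is open and nonempty. At
a limit point of this set in $R$, the two maps have the same Taylor series. By
Lemma~\ref{lem:jet} and Theorem~\ref{thm:aronszajn}, they agree near that point.
Hence $u_1=u_2$ on $R$, and by continuity on $L$.
\end{proof}

\section{Discreteness of fibres}\label{sec:fibres}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fibres are closed because $u$ is continuous, and $u$ is injective near each
point of $\cR_u$. Suppose that $p\in Z_u$ is the limit of points $x_j\ne p$ with
$u(x_j)=u(p)$. Put $r_j\coloneqq|x_j|$ and pass to a subsequence with $u_{r_j}\to v$ and
$x_j/r_j\to\omega$. Then $v(\omega)=\lim u_{r_j}(x_j/r_j)=0$, whereas
$|v(\omega)|=1/(1+\nu)$ by \eqref{eq:cone}.
\end{proof}

\section{Density of injective points}\label{sec:injective}

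\begin{proof}[Proof of Theorem~\ref{thm:E}]
For $p\in\Inj(u)$, choose a neighbourhood $U\subset\cR_u$ that $u$ embeds, and
put $V\coloneqq M\setminus u(L\setminus U)$. Since $L$ is compact, $V$ is an open
neighbourhood of $u(p)$, and $u^{-1}(V)\subset U\cap\Inj(u)$. It remains to prove
density.

By Theorems~\ref{thm:A} and~\ref{thm:D}, the set $R\coloneqq L\setminus u^{-1}(u(Z_u))$
has finite complement. So it is open, dense and connected, and it contains
$\Inj(u)$. Let $S$ be the set of $p\in R$ for which there are disjoint open sets
$U,U'\subset\cR_u$, each embedded by $u$, with $p\in U$ and $u(U)=u(U')$. This
set is open and disjoint from $\Inj(u)$.

We claim that $S$ is closed in $R$. Let $p_j\in S$ tend to $p\in R$, and let
$q_j\ne p_j$ be the corresponding point of the second sheet. Along a subsequence
$q_j\to q$. Then $u(q)=u(p)$, so $q\in\cR_u$, and $q\ne p$ because $u$ is
injective near $p$. The image tangent planes at $p$ and $q$ coincide by
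continuity. In class (i) their orientations coincide as well, since $\phi$
equals $1$ on both. Write the two sheets as graphs of functions $w_1,w_2$ over
this plane. For a graph $(x,w(x))$ with induced metric $(a_{ij})$, the vector
$H-(0,a^{ij}\partial_i\partial_jw)$ is tangent. Splitting $\cH=(\cH',\cH'')$ in
$\R^k\times\R^{N-k}$, we see from Lemma~\ref{lem:equation} that $w_1$ and $w_2$
both solve
\[
 a^{ij}\partial_i\partial_jw=\cH''-Dw\,\cH',
\]
a system of the form \eqref{eq:diagonal}. They agree near the projection of
$u(p_j)$ for all large $j$, so they have the same Taylor series at the
projection of $u(p)$. By Theorem~\ref{thm:aronszajn} they agree near that point,
and $p\in S$. As $R$ is connected and $\Inj(u)\ne\varnothing$, we conclude that
$S=\varnothing$.

Now let $O\subset R$ be nonempty and open, and choose $p\in O$ for which the
fibre $u^{-1}(u(p))=\{p_1=p,\dots,p_\ell\}$ has the fewest points. Take disjoint
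neighbourhoods $U_i\subset\cR_u$ of the $p_i$ that $u$ embeds. By compactness,
there is a neighbourhood $U\subset O\cap U_1$ of $p$ such that the fibre through
each point of $U$ lies in $\bigcup_iU_i$. By minimality of $\ell$, it meets every
$U_i$. If $\ell\ge2$, then $(u|_{U_2})^{-1}\circ u$ maps $U$ diffeomorphically
onto an open subset of $U_2$, so $p\in S$. Hence $\ell=1$, and $O$ meets
$\Inj(u)$.
\end{proof}

\end{document}
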